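# Exact vanishing theorems for Schur powers of globally generated bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a globally generated vector bundle and $A$ an ample line bundle on a projective manifold of dimension $n$. For every partition $\lambda$, I give a necessary and sufficient condition on $(n,p,q)$ for $H^{p,q}(S_\lambda E\otimes A)$ to vanish always. The condition is read off from finitely many compactified Schubert cells. I put it in closed form for hooks, for rank two, and for all partitions when $p=n$.

*AMS classification:* 14F17. *Keywords:* vanishing theorems, Schur powers, Schubert cells.

## Introduction

Let $X$ be a smooth complex projective variety of dimension $n$, let $E$ be a vector bundle of rank $e$ on $X$, and let $\lambda$ be a nonzero partition with at most $e$ parts. Laytimi and Nahm [LN1, LN2] state the following problem.

**Problem.** *Find the exact condition on $(n,p,q)$ under which $H^{p,q}(X,S_\lambda E)=0$ for every ample $E$.*

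I solve it for the ample bundles obtained by twisting a globally generated bundle by an ample line bundle. Normal bundles of submanifolds of projective space are of this kind. It amounts to the same to study $S_\lambda E\otimes A$ with $E$ globally generated and $A$ ample (Remark 1).

Only the range $p+q>n$ is of interest. Define the *type* of a group $H^{p,q}$ in dimension $n$ to be
$$(a,b,\varepsilon)=(n-p,\ n-q,\ p+q-n).$$
The type determines $(n,p,q)$, and I call $\varepsilon$ its *excess*. A type $(a',b',\varepsilon')$ *dominates* $(a,b,\varepsilon)$ if $a'\le a$, $b'\le b$ and $\varepsilon'\ge\varepsilon$.

For a representation $V$ of $GL(e)$, write $V(E)$ for the associated bundle. A type *occurs for $V$* if it is the type of a nonzero group $H^{p,q}(X,V(E)\otimes A)$, with $E$ globally generated and $A$ ample.

Section 1 constructs towers of projective bundles $Y_w$, each with a divisor $D_w$ and a bundle $Q_w$ of rank $e$. The *test types* of $V$ are the types of the nonzero groups $H^q(Y_w,\Omega^p(\log D_w)\otimes V(Q_w))$.

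**Theorem 1.** *A type of positive excess occurs for $V$ if and only if it is dominated by a test type of $V$. In dimension $n$, it suffices to use the towers of dimension at most $n$. For $V=S_\lambda$, the finitely many towers with fewer than $e|\lambda|$ stages suffice for all $n$ at once.*

Here are two closed forms of the criterion.

**Theorem 2.** *Let $\lambda=(\alpha+1,1^\ell)$ be a hook and put $y=e-\ell-1$. A type $(a,b,\varepsilon)$ of positive excess occurs for $S_\lambda$ if and only if there are integers $0\le u\le\ell$ and $0\le s\le\alpha$ such that*
$$\binom{u+1}{2}\le a,\qquad \binom{u+2}{2}+s\le b,\qquad \varepsilon\le (u+s+1)y+us .$$

**Theorem 3.** *Let $\lambda$ be arbitrary, let $m_j$ be the number of indices $i\le e$ with $\lambda_i=j-1$, and let $1\le q\le n$. The group $H^q(X,K_X\otimes S_\lambda E\otimes A)$ is nonzero for some $X$ of dimension $n$, some globally generated $E$ and some ample $A$ if and only if there is a partition $k$ such that*
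$$k_j\le\max(\lambda_j-j+1,\,0)\ \text{ for all } j,\qquad |k|\le n-q,\qquad q\le\sum_j k_jm_j .$$

For example, Sommese conjectured that $H^{p,q}(X,\Lambda^kE\otimes A)=0$ for $p+q>n+e-k$. Demailly [De] and Schneider disproved this. By Theorem 2, the exact condition for globally generated bundles is $p+q>n+r(e-k)$, where $r$ is the largest integer in $[0,k]$ with $\binom r2\le n-p$ and $\binom{r+1}2\le n-q$.

The closest earlier results are sufficient conditions, valid for all ample bundles. They are due to Manivel [Ma] and Laytimi–Nahm [LN2] for general partitions, and to Nahm and Laytimi–Nahm [LN1] for hooks. Chaput [Ch] treats products of hooks and several partitions with two diagonal boxes. Manivel points out that optimality was known only in very special cases, and that examples are hard to find. Global generation was used by Faltings [Fa] to obtain vanishing theorems for subvarieties of small codimension.

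Nahm's bound for hooks is the last inequality of Theorem 2, with $s=\alpha$ and $u$ maximal subject to the first inequality alone. The second inequality gives additional vanishing, which can fail for general ample bundles (Remark 3). So the Problem for arbitrary ample bundles has a different answer, which I do not determine.

For the proof, I degenerate $(X,E)$ to a union of products $Z\times Y_w$, on which $A$ comes from the first factor and $E$ from the second. Steenbrink's vanishing theorem controls the first factor. Conversely, a Kawamata covering turns each test group into an example.

The degeneration is an iterated deformation to the normal cone. It is modelled on the degeneration of the diagonal of a flag variety used by Brion [Br]. Its counterpart in $K$-theory is the duality of motivic Chern classes of Schubert cells [AMSS]. The passage between logarithmic forms and coverings follows Esnault and Viehweg [EV].

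## 1. Logarithmic cohomology of Schur powers on a Schubert cell

### 1.1. The towers

Varieties have pure dimension but may be disconnected. I write $\mathbb P(W)$ for the bundle of lines in $W$, and usually omit pull-backs from the notation.

Consider triples $(Y,D,Q)$, with $Y$ smooth, $D$ a reduced simple normal crossing divisor, and $Q$ a vector bundle. Define two operations:
$$\sigma(Y,D,Q)=(Y,\ D,\ Q\oplus\mathcal O),$$
$$\tau(Y,D,Q)=\big(\mathbb P(Q\oplus\mathcal O),\ \pi^{-1}D+\mathbb P(Q),\ (Q\oplus \mathcal O)/\mathcal O(-1)\big).$$
Here $\pi$ is the projection, and $\tau$ is only applied when $Q$ has positive rank.

Words in $\sigma,\tau$ act from right to left. For a bundle $F$ on $Z$, write $w(Z,0,F)=(Z^w,D^w,F^w)$. Then $Z^w\to Z$ is smooth and projective, $D^w$ has relative normal crossings, and the construction commutes with base change.

**Definition.** Let $w$ contain $e$ letters $\sigma$, one of which is its rightmost letter. Put
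$$(Y_w,D_w,Q_w)=w(\mathrm{point},0,0).$$
The number of *stages* of this tower is the number of letters $\tau$.

If there are $m$ stages, $Q_w$ is a quotient of $\mathcal O^{e+m}$. The resulting map to the Grassmannian identifies $Y_w\setminus D_w$ with a Schubert cell, although I shall not need this.

At each stage, $\mathbb P(Q)$ is the divisor of a section of the relatively ample bundle $\mathcal O(1)$. By induction, **some positive combination of all the components of $D_w$ is ample**.

### 1.2. The direct images for one stage

I use Bott's theorem in the following form [We, §4.1]. Let $0\to S\to W\to Q\to0$ be the tautological sequence on a Grassmann bundle, with $W$ of rank $N$. Given dominant weights $\beta,\gamma$, add $(N-1,\dots,1,0)$ to the sequence $(\beta,\gamma)$.

- If two entries agree, all direct images of $S_\beta Q\otimes S_\gamma S$ vanish.
- Otherwise exactly one direct image is nonzero. Its degree is the number of pairs of entries that are in increasing order. It is the Schur power of $W$ whose weight is obtained by sorting the entries and subtracting $(N-1,\dots,0)$.

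Let $\lambda$ have at most $r$ parts, and let $\lambda^*$ be its conjugate, with the convention $\lambda_0^*=r$. If $0\le c\le\lambda^*_c$, put $j=\lambda^*_c$ and
$$\lambda^{(c)}=(\lambda_1-1,\dots,\lambda_j-1,\ c-1,\ \lambda_{j+1},\dots,\lambda_r).$$
For $Q$ of rank $r$, set
$$\Phi_c^\lambda(Q)=\Lambda^{j-c}Q\otimes S_{\lambda^{(c)}}(Q\oplus\mathcal O).$$
Then $\Phi_0^\lambda(Q)=S_\lambda(Q\oplus\mathcal O)$. For $c\ge1$, the bundle $\Phi^\lambda_c(Q)$ is a direct sum of Schur powers $S_\mu Q$ with $|\mu|\le|\lambda|-1$.

**Lemma 1.** *Let $(Y',D',Q')=\tau(Y,D,Q)$, with $Q$ of rank $r$, and let $H=\mathbb P(Q)$. The sheaf*
$$R^q\pi_*\big(\Omega^p_{Y'/Y}(\log H)\otimes S_\lambda Q'\big)$$
*is zero unless $q=r-\lambda_c^*$ and $p=q+c$ for some $c$ with $0\le c\le\lambda_c^*$. In that case it is $\Phi^\lambda_c(Q)$.*

**Proof.** The complement of $H$ is the total space of $Q$. Differentiating linear forms gives $\Omega^1_{Y'/Y}(\log H)=Q^*\otimes\mathcal O(-1)$. So for $0\le p\le r$ the sheaf is
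$$\Lambda^{r-p}Q\otimes\det Q^{-1}\otimes R^q\pi_*\big(S_\lambda Q'\otimes\mathcal O(-p)\big).$$
Put $j=r-q$ and $c=p-q$. Apply Bott's theorem to $(\lambda_1,\dots,\lambda_r,p)$. The direct image is nonzero exactly when
$$(\lambda_1,\dots,\lambda_j,\ c,\ \lambda_{j+1}+1,\dots,\lambda_r+1)$$
is dominant, and it is then the corresponding Schur power of $Q\oplus\mathcal O$. Since $p\ge0$, dominance means that $c\ge0$ and $j=\lambda^*_c$. Finally, $p\le r$ means that $c\le j$. •

## 2. The Borel–Le Potier spectral sequence

The spectral sequence of a tower is conveniently recorded by moves on pairs $(\mu,r)$, where $\mu$ has at most $r$ parts. For $r\ge1$ there are two kinds of move.

- A *$\sigma$-move* leads to $(\nu,r-1)$, where $\nu$ interlaces $\mu$, that is, $\mu_i\ge\nu_i\ge\mu_{i+1}$. Its weight is $(0,0,0)$.
- A *$\tau_c$-move*, for $0\le c\le\mu^*_c$, leads to $(\nu,r)$, where $S_\nu$ is a summand of $\Phi^\mu_c$. Its weight is
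$$(\mu_c^*-c,\ \ \mu^*_c,\ \ r+c-2\mu_c^*).$$

A *path* is a sequence of moves from $(\lambda,e)$ to $(\emptyset,0)$. Its weight is the sum of the weights of its moves. Forgetting the indices $c$ gives its word, written from left to right.

**Proposition 1.**

1. *Every test type of $S_\lambda$ on $Y_w$ is the weight of a path with word $w$.*
2. *Every path weight of the form $(0,b,\varepsilon)$ is a test type.*
3. *A path of positive excess has fewer than $e|\lambda|$ moves of kind $\tau$.*

**Proof.** For (1), remove the letters of $w$ from the left. For a letter $\sigma$, use the branching rule: $S_\mu(Q\oplus\mathcal O)$ is the sum of the $S_\nu Q$ with $\nu$ interlacing $\mu$.

For a letter $\tau$, the bundle $\Omega^p_{Y'}(\log D')$ has a filtration with quotients
$$\Omega^{p-i}_Y(\log D)\otimes\Omega^i_{Y'/Y}(\log H).$$
Suppose that $H^q(Y',\Omega^p(\log D')\otimes S_\mu Q')\ne0$. By this filtration, the Leray spectral sequence and Lemma 1,
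$$H^{q-j}\big(Y,\Omega^{p-i}_Y(\log D)\otimes\Phi_c^\mu(Q)\big)\ne0$$
for some $c$, with $j=r-\mu_c^*$ and $i=j+c$. The types of these two groups differ by $(r-i,r-j,i+j-r)$. This is the weight of a $\tau_c$-move.

For (2), only forms of top degree are involved. The filtration then has a single quotient, and this quotient has at most one nonzero direct image. So the two groups above are isomorphic, and the argument can be reversed.

For (3), no move increases $|\mu|$, and a $\tau_c$-move with $c\ge1$ decreases it. Hence there are $N_1\le|\lambda|$ moves of the latter kind, each of excess at most $e-1$. Each of the $N_0$ moves $\tau_0$ has negative excess. Positive total excess therefore forces $N_0<(e-1)N_1$, and so $N_0+N_1<e|\lambda|$. •

## 3. The vanishing theorem for an arbitrary representation

### 3.1. Degeneration

**Proposition 2.** *Let $E$ be globally generated of rank $e$ and let $A$ be ample on $X$. If $H^{p,q}(X,V(E)\otimes A)\ne0$, its type is dominated by a test type of $V$ on a tower of dimension at most $n$.*

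Call a pair $(Z,B)$ with a morphism $g:Z\to X$ *admissible* if the following hold:

- $Z$ is smooth and projective, and $B$ is a reduced simple normal crossing divisor;
- $B=g^{-1}(\Sigma)$ as a set, for some closed subset $\Sigma\subset X$;
- $Z\setminus B\to X\setminus\Sigma$ is a closed immersion.

Steenbrink's theorem [St, Theorem 2], applied to $Z\to g(Z)$, says that for such a pair
$$H^j\big(Z,\Omega^i_Z(\log B)(-B)\otimes A\big)=0\qquad\text{if } i+j>\dim Z. \tag{1}$$

Let $F$ be a globally generated bundle of rank $r$ on $Z$, and let $w$ be a word with $e-r$ letters $\sigma$. With $p,q$ fixed, put
$$h(Z,B,F;w)=\dim H^q\big(Z^w,\ \Omega^p(\log(B+D^w))(-B)\otimes V(F^w)\otimes A\big).$$

Suppose that $r\ge1$, and choose a general section $s$ of $F$. By Bertini's theorem, its zero locus $Z_1$ is empty or smooth of codimension $r$, and is transversal to all strata of $B$.

Let $\widetilde Z$ be the blow-up of $Z$ along $Z_1$, with exceptional divisor $G$. If $r=1$, this means that $\widetilde Z=Z$ and $G=Z_1$. The section $s$ makes $\mathcal O(G)$ a subbundle of $F$ on $\widetilde Z$. Let $F'$ be the quotient, which is globally generated.

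The pair $(Z_1,B|_{Z_1})$ is admissible. So is $(\widetilde Z,B+G)$, with $\Sigma$ replaced by $\Sigma\cup g(Z_1)$.

**Lemma 2.** *We have*
$$h(Z,B,F;w)\le h(\widetilde Z,B+G,F';w\sigma)+h(Z_1,B|_{Z_1},F|_{Z_1};w\tau).$$

**Proof.** Let $t$ be the coordinate on $\mathbb A^1$, and let $\mathcal Z$ be the blow-up of $Z\times\mathbb A^1$ along $Z_1\times\{0\}$. The section $(s,t)$ of $F\oplus\mathcal O$ vanishes transversally on this centre. Hence the exceptional divisor is $P=\mathbb P(F|_{Z_1}\oplus\mathcal O)$, and on $\mathcal Z$ there is an exact sequence of vector bundles
$$0\to\mathcal O(P)\to F\oplus\mathcal O\to\mathcal F\to0 .$$
The fibre $t=0$ is the reduced divisor $\widetilde Z+P$. Its two parts meet along $G=\mathbb P(F|_{Z_1})$. The bundle $\mathcal F$ restricts as follows:

- over $t\ne0$, it is $F$;
- on $\widetilde Z$, it is $F'\oplus\mathcal O$;
- on $P$, it is $(F\oplus\mathcal O)/\mathcal O(-1)$.

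Put $(\mathcal Y,\mathcal D,\mathcal F^w)=w(\mathcal Z,0,\mathcal F)$. The family $\mathcal Y\to\mathbb A^1$ is flat and projective. Over $t\neq0$ it is a product with fibre $Z^w$. By base change, its special fibre is $Y_1+Y_2$, where
$$Y_1=\widetilde Z^{\,w\sigma},\qquad Y_2=Z_1^{\,w\tau}.$$

Since $Z_1$ is transversal to $B$, the divisor $\Delta=B+\mathcal D+Y_1+Y_2$ has simple normal crossings. The section $dt/t$ of $\Omega^1_{\mathcal Y}(\log\Delta)$ vanishes nowhere, so the quotient
$$\Omega=\Omega^1_{\mathcal Y}(\log\Delta)\big/\mathcal O\cdot\tfrac{dt}{t}$$
is locally free. On a fibre $t\ne0$ it restricts to $\Omega^1_{Z^w}(\log(B+D^w))$. The form $dt/t$ has residue $1$ along $Y_i$, so the residue sequence gives
$$\Omega|_{Y_i}=\Omega^1_{Y_i}\big(\log(\Delta-Y_i)|_{Y_i}\big).$$

Now let $\mathcal M=\Lambda^p\Omega\otimes\mathcal O(-B)\otimes V(\mathcal F^w)\otimes A$. By semicontinuity,
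$$h(Z,B,F;w)\le\dim H^q(Y_1+Y_2,\mathcal M).$$
Consider the exact sequence
$$0\to\mathcal M|_{Y_1}(-Y_1\cap Y_2)\to\mathcal M|_{Y_1+Y_2}\to\mathcal M|_{Y_2}\to0 .$$
On $Y_1$, the intersection $Y_1\cap Y_2$ is the pull-back of $G$. So the first sheaf is the one defining $h(\widetilde Z,B+G,F';w\sigma)$.

On $Y_2$, the intersection is the pull-back of $\mathbb P(F|_{Z_1})$. Adding $\mathcal D$ to it gives $D^{w\tau}$. So the last sheaf is the one defining $h(Z_1,B|_{Z_1},F|_{Z_1};w\tau)$. •

**Proof of Proposition 2.** By hypothesis, $h(X,0,E;\emptyset)>0$. Apply Lemma 2 repeatedly, keeping a nonzero term each time. The sum $\dim Z+\operatorname{rank}F$ decreases, while $\dim Z^w$ remains equal to $n$. We end with an admissible pair and a word such that $h(Z,B,0;w)>0$.

Now $Z^w=Z\times Y_w$. By the Künneth formula, there are $i,j$ such that
$$H^j\big(Z,\Omega^i(\log B)(-B)\otimes A\big)\ne0,\qquad H^{q-j}\big(Y_w,\Omega^{p-i}(\log D_w)\otimes V(Q_w)\big)\ne0 .$$
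Our type is the sum of the types of these two groups. The first has $a,b\ge0$, and it has $\varepsilon\le0$ by (1). Hence the second dominates the sum. •

### 3.2. Examples

**Lemma 3.** *For each tower there are a finite surjective morphism $f:X\to Y_w$, with $X$ smooth and projective, and an ample line bundle $A$ on $X$, such that $\Omega^p_{Y_w}(\log D_w)$ is a direct summand of $f_*(\Omega^p_X\otimes A)$ for every $p$. In particular, every test type occurs.*

**Proof.** Let the $D_i$ be the components of $D_w$. Choose an ample divisor $H=\sum d_iD_i$ with all $d_i>0$, and an integer $N>\max d_i$. Kawamata's lemma [La, Proposition 4.1.12] gives a finite surjective $f:X\to Y_w$, with $X$ smooth and projective, such that each $f^*D_i$ is $N$ times a divisor. Put $A=\mathcal O(f^*H/N)$.

Near a general point of a prime divisor of $X$, the map has the form $(x,z)\mapsto(x^k,z)$ in analytic coordinates. Let $c$ be the coefficient of this divisor in $f^*H/N$. Then $1\le c\le k-1$ if the divisor lies over $D_w$, and $c=0$ otherwise.

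A logarithmic form pulls back to a form with at most simple poles along $f^{-1}(D_w)$. Thus pull-back maps $\Omega^p(\log D_w)$ into $f_*(\Omega^p_X\otimes A)$.

Conversely, a local section of $\Omega_X^p\otimes A$ is a series, with coefficients depending on $z$, in the forms
$$x^i\,dz_I\quad(i\ge-c),\qquad x^i\,\frac{dx}{x}\wedge dz_J\quad(i\ge1-c).$$
The trace keeps only the terms with $k\mid i$. These have $i\ge0$, and if $c=0$ those of the second kind have $i\ge k$. So in codimension one the trace lies in $\Omega^p(\log D_w)$. As this sheaf is locally free, the same holds everywhere.

Pull-back followed by trace is multiplication by $\deg f$, which gives the splitting. The last assertion follows from the projection formula, with $E=f^*Q_w$. •

**Lemma 4.** *If a type occurs for $V$, so does every type of positive excess that it dominates.*

**Proof.** Let $x$ be a point on a curve $C$ of genus two. Both $H^{0,1}(C,\mathcal O(x))$ and $H^{1,0}(C,\mathcal O(x))$ are nonzero. By the Künneth formula, passing to $X\times C$ allows us to increase either $a$ or $b$ by one.

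It remains to lower $\varepsilon$ by one when $\varepsilon\ge2$. Put $W=(V(E)\otimes A)^*$. By Serre duality, $H^b(X,\Omega_X^a\otimes W)\ne0$, and $a+b\le n-2$. Take a smooth hypersurface section $X'$ of such large degree that
$$H^i(X,\Omega^j_X\otimes W(-lX'))=0\qquad\text{for all } j,\ \text{all } i<n,\ \text{all } l\ge1 .$$
The restrictions of these bundles to $X'$ have no cohomology in degrees below $n-1$. Using the sequences
$$0\to\Omega^{j-1}_{X'}(-X')\to\Omega^j_X|_{X'}\to\Omega^j_{X'}\to0,$$
induction on $j$ gives $H^i(X',\Omega^j_{X'}\otimes W(-lX'))=0$ for $i+j<n-1$ and $l\ge1$. Both maps in
$$H^b(X,\Omega^a_X\otimes W)\to H^b(X',\Omega^a_X|_{X'}\otimes W)\to H^b(X',\Omega^a_{X'}\otimes W)$$
are therefore injective. By Serre duality on $X'$, the type $(a,b,\varepsilon-1)$ occurs. •

**Proof of Theorem 1.** Proposition 2 gives necessity, together with the bound on the dimension of the tower. Lemmas 3 and 4 give sufficiency. The bound on the number of stages follows from parts (1) and (3) of Proposition 1. •

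**Remark 1.** The types that occur for $S_\lambda$ are exactly those of the nonzero groups $H^{p,q}(X,S_\lambda(E\otimes A))$, with $E$ globally generated and $A$ ample. Indeed, $S_\lambda(E\otimes A)=S_\lambda E\otimes A^{|\lambda|}$. Conversely, any ample $A$ acquires a $|\lambda|$-th root on a smooth finite cover [La, Theorem 4.1.10]. Pull-back to such a cover is injective on Dolbeault cohomology, by the trace.

## 4. Explicit vanishing theorems

### 4.1. Hooks

The examples needed here live on Grassmannians, as does Demailly's counterexample to Sommese's conjecture.

**Lemma 5.** *Let $\mu$ have at most $r$ parts, and put $\rho_i=\sum_{k>i}\mu_k$. If $\max(1,\rho_1)\le m\le|\mu|$, the type*
$$\big(|\rho|,\ \ |\rho|+m,\ \ m(r-1)-2|\rho|\big)$$
*occurs for $S_\mu$ in rank $r$.*

**Proof.** Work on the Grassmannian of rank $r$ quotients $Q$ of $\mathbb C^{r+m}$. Take $E=Q$ and $A=\det Q=\det S^*$.

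By Cauchy's formula, $\Omega^{|\rho|}$ contains $S_\rho Q^*\otimes S_{\rho^*}S$. Moreover, $S_\mu\otimes S_\rho$ contains $S_\nu$, where
$$\nu=\mu+\rho=(|\mu|,\rho_1,\rho_2,\dots).$$
So $\Omega^{|\rho|}\otimes(S_\mu Q\otimes A)^*$ has a direct summand $S_\nu Q^*\otimes S_\kappa S$, where $\kappa_c=\rho^*_c+1=\nu^*_c$ for $1\le c\le m$.

In Bott's theorem, the entries coming from $Q$ are $m+i-1-\nu_i$. They are followed by the entries $m-c+\nu_c^*$ coming from $S$. The second minus the first is
$$\nu_i+\nu_c^*-i-c+1 .$$
This is positive if the box $(i,c)$ belongs to $\nu$, and negative otherwise. The summand therefore has nonzero cohomology in degree $|\kappa|=|\rho|+m$. Serre duality in dimension $rm$ finishes the proof. •

**Proof of Theorem 2.** Suppose first that $u,s$ are given. Apply Lemma 5 with
$$\mu=(\alpha+1,1^u),\qquad r=y+u+1,\qquad m=u+s+1 .$$
Then $\rho=(u,u-1,\dots,1)$, and we obtain the type
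$$\theta(u,s)=\left(\tbinom{u+1}2,\ \ \tbinom{u+2}2+s,\ \ (u+s+1)y+us\right).$$
As in [LN1], we now add line bundles. The bundle $E=Q\oplus\mathcal O^{\ell-u}$ has rank $e$, and $S_\lambda E$ contains $S_\mu Q$. So $\theta(u,s)$ occurs for $S_\lambda$, and Lemma 4 proves sufficiency.

For necessity, by Propositions 1 and 2 it suffices to show that every path weight $(a,b,\varepsilon)$ of positive excess is dominated by some $\theta(u,s)$.

If $\mu=(\alpha'+1,1^{\ell'})$, the only possible $\tau$-moves are $\tau_0$ and $\tau_1$, and
$$\Phi_1^\mu(Q)=\Lambda^{\ell'}Q\otimes\bigoplus_{i\le\alpha'}S^iQ .$$
By Pieri's rule, the summands of $\Phi^\mu_1$ are the $S_\nu$ for which $\mu/\nu$ is a nonempty horizontal strip. The summands of $\Phi_0^\mu$ are the same, together with $S_\mu$. Thus a path meets only hooks and the empty partition.

In rank $r$, a $\tau_0$-move has weight $(r,r,-r)$. If it leaves the partition unchanged, delete it. Otherwise replace it by a $\tau_1$-move. The new weight dominates the old one, so we may assume that there are no $\tau_0$-moves.

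Put $y'=r-\ell'-1$. A $\sigma$-move between hooks does not increase $y'$. A $\tau_1$-move has weight $(\ell',\ell'+1,y'-\ell')$ and is of one of two kinds:

- it lowers $\ell'\ge1$ by one, and so raises $y'$ by one;
- it lowers the first part, and either preserves $\ell'$ and $y'$ or reaches the empty partition.

Let $u$ and $v$ be the numbers of moves of these two kinds. No move increases $\ell'$ or the first part, so $u\le\ell$ and $v\le\alpha+1$. The moves of the first kind take place at distinct positive values of $\ell'$. Hence
$$a\ge\tbinom{u+1}2,\qquad b=a+u+v,$$
$$\varepsilon\le uy+\tbinom u2+v(y+u)-a\ \le\ u(y-1)+v(y+u).$$
If $v\ge1$, this weight is dominated by $\theta(u,v-1)$. If $v=0$, positivity of $\varepsilon$ forces $u\ge1$, and the weight is dominated by $\theta(u-1,0)$. •

### 4.2. Forms of top degree

**Proof of Theorem 3.** The type in question is $(0,n-q,q)$. By Theorem 1 and Proposition 1, it occurs if and only if it is dominated by a path weight $(0,b,\varepsilon)$.

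Such a path uses only $\sigma$-moves, and $\tau_c$-moves at pairs $(\mu,r)$ with $\mu_c^*=c\ge1$. A move of the latter kind has weight $(0,c,r-c)$. It leads to any $\nu$ interlacing
$$(\mu_1-1,\dots,\mu_c-1,\ c-1,\ \mu_{c+1},\dots,\mu_r). \tag{2}$$
For $j\geq1$, let $y_j(\mu)=r-\mu^*_j$ be the number of parts smaller than $j$, zero parts included. Initially $y_j(\lambda)=m_1+\dots+m_j$.

*Necessity.* A $\sigma$-move increases no part and no $y_j$. For a $\tau_c$-move, interlacing with (2) gives
$$c-1\le\nu_i\le\mu_i-1\quad(i\le c),\qquad \mu_i\le\nu_i\le c-1\quad(i>c).$$
So this move does not increase $y_j$ for $j<c$. Also, $c$ is the number of diagonal boxes of $\mu$, and this number never increases. The indices $c$ therefore decrease weakly along the path.

At the first $\tau_c$-move with a given $c$, we have $r-c=y_c(\mu)\le y_c(\lambda)$. Since $r$ never increases, every $\tau_c$-move has excess at most $y_c(\lambda)$.

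Let $k_j$ be the number of $\tau_c$-moves with $c\ge j$. These moves precede all the other $\tau$-moves. Each of them requires the $j$-th part to be at least $j$, and lowers that part. Hence $k$ is a partition, and
$$k_j\le\max(\lambda_j-j+1,0),\qquad b=|k|,\qquad\varepsilon\le\sum_jk_jm_j .$$

*Sufficiency.* Let $k$ be given. Let $c$ decrease from the length of $k$ to $1$, and do the following at each value.

1. Delete, one at a time, the parts after the $c$-th that are at least $c$. Each deletion is a $\sigma$-move.
2. Subtract $1$ from each of the first $c$ parts, and do this $k_c-k_{c+1}$ times.

After the first step, the parts are $\lambda_1-k_{c+1},\dots,\lambda_c-k_{c+1}$, followed by the parts of $\lambda$ smaller than $c$. The rank is then $c+y_c(\lambda)$.

Since $k_c\le\lambda_c-c+1$, the $c$-th part is at least $c$ before each subtraction. Each subtraction is therefore a $\tau_c$-move, obtained by deleting the entry $c-1$ from (2). Its weight is $(0,c,y_c(\lambda))$.

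Finish with $\sigma$-moves. The resulting path has weight $(0,|k|,\sum k_jm_j)$. •

Here is what Theorem 3 gives in rank four for some partitions in Chaput's table. The last column is the bound proved in [Ch] for ample bundles. By Remark 1, four of these five bounds are optimal.

| $\lambda$ | largest $q$ | least $n$ for this $q$ | bound in [Ch] |
|---|---|---|---|
| $(2,2)$ | 4 | 6 | 4 |
| $(3,2,1)$ | 4 | 8 | 4 |
| $(3,3,2)$ | 3 | 6 | 4 |
| $(4,2,1,1)$ | 2 | 4 | 2 |
| $(4,3,2,1)$ | 2 | 6 | 2 |

### 4.3. Rank two

**Proposition 3.** *Let $e=2$. A type $(a,b,\varepsilon)$ of positive excess occurs for $S_\lambda$ if and only if*
$$\lambda_2\le a,\qquad\varepsilon\le\min(\lambda_1-\lambda_2,\ b-3\lambda_2).$$

**Proof.** For sufficiency, apply Lemma 5 with $\mu=\lambda$, $r=2$ and $m=\varepsilon+2\lambda_2$. This gives the type $(\lambda_2,\ \varepsilon+3\lambda_2,\ \varepsilon)$. Then use Lemma 4.

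For necessity, let $Y$ be the bundle of quotient lines of $E$, so that $\Omega^1_{Y/X}=\det E\otimes\mathcal O(-2)$. Let $M$ be ample on $X$ and let $k\ge2$. Twist the sequence
$$0\to\Omega_X^{p+1}\to\Omega_Y^{p+1}\to\Omega^p_X\otimes\Omega^1_{Y/X}\to0$$
by the ample bundle $\mathcal O(k)\otimes M$. For $p+q>n$, the Kodaira–Akizuki–Nakano theorem on $Y$ gives an injection
$$H^{p,q}(X,S^{k-2}E\otimes\det E\otimes M)\hookrightarrow H^{p+1,q+1}(X,S^kE\otimes M).$$
Applying this $\lambda_2$ times shows that $(a-\lambda_2,\ b-\lambda_2,\ \varepsilon+2\lambda_2)$ occurs for $S^{|\lambda|}$. In particular $a\ge\lambda_2$. Theorem 2 then gives $\varepsilon+2\lambda_2\le\min(|\lambda|,\ b-\lambda_2)$. •

**Remark 2.** Path weights give an explicit sufficient condition for vanishing for every $\lambda$, but in general they cannot replace the test types in Theorem 1. In rank two, the path
$$(3,2)\to(2,1)\to(2)\to(1)\to\emptyset,$$
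completed by $\sigma$-moves, has weight $(1,6,1)$. By Proposition 3 this type does not occur. So the spectral sequences of Section 2 do not always degenerate. I have no closed formula for the test types of a general partition when $p<n$.

**Remark 3.** Theorem 2 gives $H^{p,n}(X,E\otimes A)=0$ for all $p>0$. On the other hand, let $X$ have ample cotangent bundle and dimension $n\ge2$. Then $H^{n-1,n}(X,\Omega^1_X)$ is dual to $H^0(X,\operatorname{End}T_X)$, which is nonzero. Theorem 1 therefore does not extend as it stands to all ample bundles.
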